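\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\zz}{\mathbb Z_2}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eg}{\mathbb E_{\mu_{\rm g}}}
\newcommand{\mg}{\mu_{\rm g}}
\newcommand{\gr}{\varphi_{\rm g}}
\newcommand{\vh}{\varphi_{\rm vH}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hr}{\mathfrak h}
\newcommand{\ms}{\mathscr}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\add}{a^\dagger}
\newcommand{\OO}{\mathcal O}

\title{\sc Spin-Boson Model through Mixtures of Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

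\begin{abstract}
\noindent
We give a short proof of the main results of Hirokawa, Hiroshima and L\H{o}rinczi on the infrared regular
spin-boson model: the ground state exists and is unique, the finite volume path measures converge locally to a
Gibbs measure, and ground state expectations are averages over this measure. The heat semigroup maps a real
coherent state to a positive mixture of real coherent states whose parameters stay bounded. From this we obtain
existence by the triangle inequality and uniqueness by a maximum principle. The proof uses no Euclidean field,
Schr\"odinger representation, Perron-Frobenius theorem or analytic continuation.
\end{abstract}

\section{Spin-boson model}
\subsection{Introduction}

The ground state of a quantum system coupled linearly to a Bose field can often be studied through a Gibbs measure
on the paths of the system alone. For the spin-boson Hamiltonian
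\begin{equation}\label{H}
H=-\eps\s_x\otimes1+1\otimes\hf+\alpha\s_z\otimes\phi(h)
\end{equation}
the paths take two values, and the measure describes a long range Ising model on the real line
\cite{el74,sd85,spo89}. Hirokawa, Hiroshima and L\H{o}rinczi \cite{hhl} constructed this measure for every $\eps>0$
and $\alpha\in\RR$ under the infrared condition $\omega^{-1}h\in L^2$, and used it to analyze the ground state.

Their proof starts from a Feynman-Kac formula involving a Euclidean field \cite{hl08}. Uniqueness comes from
positivity improvement in the Schr\"odinger representation, existence from an overlap criterion, the path measure
from Euclidean Green functions, and the decay estimates from analytic continuation. Operator theoretic existence
results are in \cite{ah97,ger00}, and the overlap method is developed further in \cite{bhkp,hp25}. The work closest
to ours on the ground state is that of Fr\"ohlich and Hinrichs \cite{fh26}. They keep the field in Fock space,
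following \cite{gmm17}, and they also remove the ultraviolet cutoff, which we do not. Their route passes through
a Stieltjes calculus for the spin process, the operator bounds of \cite{gmm17}, and ergodicity of the semigroup.

Here we work with the cone generated by the real exponential vectors $e(v)$. While the spin stays at $\s$, the
semigroup multiplies $e(v)$ by a positive number and moves $v$ towards $\s g$, where
$g=-\alpha\omega^{-1}h/\sqrt2$. The infrared condition says that $g\in L^2$, so $v$ stays bounded. Every vector
$e(v)$ has vacuum component $1$, and therefore the norm of a positive mixture of them is at most a constant times
its vacuum component. This gives a ground state. A long stretch of spin $+1$ brings any $v$ close to $g$, and this
gives uniqueness.

We prove the four main results listed in \cite[Section 1.1]{hhl}, under the same hypotheses. The numbers in brackets
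refer to the arXiv version of that paper.
\begin{enumerate}
\item[(1)] $H$ has a unique ground state $\gr$: Theorems \ref{exist} and \ref{unique} [Theorem 2.3].
\item[(2)] The finite volume path measures converge locally to the measure $\mg$ associated with $\gr$:
Theorem \ref{conv} [Theorems 3.8, 3.9].
\item[(3)] $\mg$ is a Gibbs measure: Theorem \ref{gibbs} [Theorem 3.12].
\item[(4)] Ground state expectations are averages over $\mg$: Theorem \ref{expect}. In particular we obtain
\begin{enumerate}
\item[(i)] Gaussian decay of the field and the van Hove representation: Corollary \ref{field}
[Theorems 4.4, 4.9, 4.14, Corollary 4.10],
\item[(ii)] super-exponential decay of the boson number: Corollary \ref{number} [Theorem 4.16, Corollary 4.18].
\end{enumerate}
\end{enumerate}

Several ingredients are known. The bound $\|u_T^\pm\|\le\|g\|$ below is a vector form of the estimate in \cite{hhl}
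on the interaction between two half-lines. Proposition \ref{fk} is the formula of \cite{fh26} evaluated on
exponential vectors; with a cutoff the Dyson series proves it in a few lines. Theorems \ref{conv} and \ref{expect}
adapt arguments given for the Nelson model by Betz, Hiroshima, L\H{o}rinczi, Minlos and Spohn
\cite[Sections 4, 5]{bhlms}, who assume a positive ground state and use a Euclidean field; see also \cite{hm19}.
Testing against exponential vectors turns the semigroup into a Ruelle transfer operator, as in the study of Kac
spin chains in \cite{hima}, and our maximum principle is modelled on the usual one for Markov chains. We have not
seen this cone used to prove (1). Its use is what allows the whole proof to rest on the spectral theorem, textbook
Fock space identities, a two-state Markov chain and Kolmogorov's extension theorem.

The rest of Section 1 fixes notation and computes the semigroup. Sections 2, 3 and 4 prove (1), (2)--(3) and (4),
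respectively.

\subsection{Definitions}

Let $\ms F$ be the boson Fock space over $L^2(\RR^d)$ with vacuum $\Omega$, and let $\hr\subset L^2(\RR^d)$ consist of
the real-valued functions. Scalar products are antilinear in the first argument. We work in position space, so
$\omega=\sqrt{-\Delta}$ multiplies $\hat f(k)$ by $|k|$. Put $\hf=d\Gamma(\omega)$, $N=d\Gamma(1)$, and
$\phi(f)=(\add(f)+a(f))/\sqrt2$ for $f\in\hr$. Throughout we assume
\[
\eps>0,\qquad \alpha\in\RR,\qquad h\in\hr,\qquad \omega^{-1}h\in L^2(\RR^d),
\]
and set $g=-\alpha\omega^{-1}h/\sqrt2\in\hr\cap D(\omega)$. With $\zz=\{-1,1\}$, the operator \eqref{H} acts on
$\ms H=\ell^2(\zz;\ms F)$ by
\[
(H\Psi)(\s)=H_\s\Psi(\s)-\eps\Psi(-\s),\qquad H_\s=\hf-\s\big(\add(\omega g)+a(\omega g)\big).
\]
By the Kato-Rellich theorem $H_\s$ and $H$ are self-adjoint on the domain of $\hf$ and bounded below. Write
$E=\inf{\rm Spec}(H)$ and $\lambda=E+\eps$.

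We use the following standard facts about the exponential vectors $e(u)=\bigoplus_n u^{\otimes n}/\sqrt{n!}$,
$u\in\hr$; see \cite[Sections 19, 20]{par}. They span a dense subspace of $\ms F$. The map $u\mapsto e(u)$ is smooth,
with derivative $\add(f)e(u)$ in the direction $f$, and it is uniformly continuous on bounded sets. For
$u,v,f\in\hr$, with $u\in D(\omega)$ in the third identity,
\begin{gather}
(e(u),e(v))=e^{(u,v)},\qquad a(f)e(u)=(f,u)e(u),\qquad \hf e(u)=\add(\omega u)e(u),\label{exp}\\
(e(u),e^{i\phi(f)}e(v))=\exp\Big((u,v)+\tfrac{i}{\sqrt2}(f,u+v)-\tfrac14\|f\|^2\Big).\label{weyl}
\end{gather}
For $x=(\s,v)\in\zz\times\hr$ let $e_x\in\ms H$ have component $e(v)$ at $\s$ and $0$ at $-\s$. These vectors span a
dense subspace of $\ms H$. The vector $\one=e_{(1,0)}+e_{(-1,0)}$ satisfies $(\one,e_x)=1$ for all $x$.

Let $\ms X$ be the space of c\`adl\`ag paths $X:\RR\to\zz$ with its cylinder $\s$-field, and let
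$\ms G_t=\s(X_s,|s|\le t)$. A function on $\ms X$ is \emph{local} if it is bounded and $\ms G_t$-measurable for some
$t$. Let $\mu_0$ be the law of the stationary Markov chain that flips at rate $\eps$. It is invariant under shifts,
time reversal and $X\mapsto-X$. We write $\EE$ for its expectation and $\EE^\s=\EE[\,\cdot\,|X_0=\s]$. Thus our $X_t$
is the process $X_{\eps t}$ of \cite{hhl}. Define
\begin{gather*}
J(t)=(\omega g,e^{-|t|\omega}\omega g)=\frac{\alpha^2}2\int_{\RR^d}e^{-|t||k|}|\hat h(k)|^2dk,\qquad
U_{a,b}=\frac12\iint_{[a,b]^2}J(t-s)X_sX_t\,ds\,dt,\\
u_T^-=\int_{-T}^0X_s\,\omega e^{-|s|\omega}g\,ds,\qquad u_T^+=\int_0^TX_s\,\omega e^{-s\omega}g\,ds.
\end{gather*}
Since $\int_T^\infty|k|e^{-s|k|}ds=e^{-T|k|}$, the vectors $u_T^\pm\in\hr$ have limits $u^\pm$ as $T\to\infty$, and on
every path
\begin{equation}\label{ubound}
|\hat u_T^\pm|\le|\hat g|,\qquad \|u^\pm-u_T^\pm\|\le\|e^{-T\omega}g\|\longrightarrow0.
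\end{equation}

\subsection{A Feynman-Kac formula for exponential vectors}

For a path with jump times $t_1<\dots<t_n$ in $(a,b)$ put
\[
Q_{a,b}=e^{-(t_1-a)H_{X_a}}e^{-(t_2-t_1)H_{X_{t_1}}}\cdots e^{-(b-t_n)H_{X_{t_n}}}.
\]
Then $Q_{a,b}Q_{b,c}=Q_{a,c}$, and $\|Q_{a,b}\|\le e^{C(b-a)}$ on all paths because $H_\s\ge-C$ for some $C$.
Given $x=(\s,v)$ and a path with $X_0=\s$, let $x_t=(X_t,v_t)$, where
\begin{equation}\label{flow}
v_t=e^{-t\omega}v+\int_0^tX_s\,\omega e^{-(t-s)\omega}g\,ds,\qquad
w_t=\exp\int_0^tX_s(\omega g,v_s)\,ds.
\end{equation}
Inserting the first formula into the second, and estimating the first in Fourier variables, we get
\begin{equation}\label{wbound}
w_t=e^{U_{0,t}+(u_t^+,v)},\qquad |\hat v_t|\le\max(|\hat v|,|\hat g|).
\end{equation}

\begin{proposition}\label{fk}
For $t\ge0$, $\Psi\in\ms H$ and $x=(\s,v)\in\zz\times\hr$,
\begin{gather}
(e^{-t(H-E)}\Psi)(\s)=e^{\lambda t}\,\EE^\s[Q_{0,t}\Psi(X_t)]=e^{\lambda t}\,\EE^\s[Q_{-t,0}^*\Psi(X_{-t})],
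\label{dyson}\\
Q_{0,t}^*e(v)=w_t\,e(v_t),\label{path}\\
e^{-t(H-E)}e_x=e^{\lambda t}\,\EE^\s[w_t\,e_{x_t}].\label{mix}
\end{gather}
\end{proposition}

\begin{proof}
Expand $e^{-tH}$ in the Dyson series for the bounded perturbation $-\eps\s_x$. The $n$-th term of $(e^{-tH}\Psi)(\s)$
is the integral of $\eps^nQ_{0,t}\Psi(X_t)$ over the jump times $0<t_1<\dots<t_n<t$ of a path starting at $\s$. The
probability of exactly these jumps is $e^{-\eps t}\eps^ndt_1\cdots dt_n$. This proves the first equality in
\eqref{dyson}, and time reversal gives the second.

For \eqref{path} it suffices, by continuity, to take $v\in D(\omega)$. Between jumps $\dot v_t=\omega(X_tg-v_t)$, so
by \eqref{exp}
\[
\frac d{dt}\big(w_te(v_t)\big)=\Big(X_t(\omega g,v_t)+X_t\add(\omega g)-\add(\omega v_t)\Big)w_te(v_t)
=-H_{X_t}\,w_te(v_t).
\]
Solving this equation on successive intervals of constancy gives \eqref{path}. Finally, \eqref{dyson} and
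\eqref{path} give $(e_x,e^{-t(H-E)}\Psi)=e^{\lambda t}\EE^\s[w_t(e_{x_t},\Psi)]$ for all $\Psi$, which is \eqref{mix}.
\end{proof}

\section{Ground state}
\subsection{Existence}

Let $\Phi_t=e^{-t(H-E)}\one$ and $z_t=(\one,\Phi_t)$. By \eqref{mix} and the symmetry $X\mapsto-X$ we have
$z_t=2e^{\lambda t}\EE^\s[e^{U_{0,t}}]$ for either $\s$. By \eqref{ubound} and \eqref{wbound}, the weight $w_t$ differs
from $e^{U_{0,t}}$ by a factor between $e^{-\|g\|\|v\|}$ and $e^{\|g\|\|v\|}$, and
$\|e_{x_t}\|\le e^{(\|g\|+\|v\|)^2/2}$. Pairing \eqref{mix} with $\one$, and applying the triangle inequality to it, we
obtain for $x=(\s,v)$
\begin{equation}\label{two}
(\Phi_t,e_x)\ge\tfrac12e^{-\|g\|\|v\|}z_t,\qquad \|e^{-t(H-E)}e_x\|\le C_v\,z_t,
\end{equation}
where $C_v$ does not depend on $t$. In particular $\|\Phi_t\|\le2C_0z_t$.

\begin{theorem}\label{exist}
The limit $\varphi=\lim_{t\to\infty}\Phi_t$ is a non-zero element of ${\rm Ker}(H-E)$, and for $x=(\s,v)$
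\begin{equation}\label{pos}
(\varphi,e_x)\ge\tfrac12e^{-\|g\|\|v\|}\|\varphi\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi_\delta$ be the spectral projection of $H$ on $[E,E+\delta]$. By the spectral theorem $\Phi_t$ converges in
norm to $\varphi=\Pi_0\one$. Fix $\delta>0$. By density there is an $x$ with $\Pi_{\delta/2}e_x\ne0$, and \eqref{two}
gives $C_vz_t\ge e^{-t\delta/2}\|\Pi_{\delta/2}e_x\|$. Hence $e^{-t\delta}/z_t\to0$. On the other hand,
\[
z_t=(\Pi_\delta\one,\Phi_t)+((1-\Pi_\delta)\one,\Phi_t)\le2C_0\|\Pi_\delta\one\|\,z_t+2e^{-t\delta}.
\]
Thus $\|\Pi_\delta\one\|\ge1/(2C_0)$ for all $\delta>0$, and so $\varphi\ne0$. Since $z_t\to\|\varphi\|^2$, the first
inequality in \eqref{two} gives \eqref{pos}.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{unique}
${\rm Ker}(H-E)$ is spanned by $\gr=\varphi/\|\varphi\|$.
\end{theorem}

\begin{proof}
It suffices to show that a vector $\psi\in{\rm Ker}(H-E)$ orthogonal to $e_{(1,g)}$ is zero. Fix $f\in\hr$ and put
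\[
m=\max(|\hat f|,|\hat g|),\qquad B=\{v\in\hr:|\hat v|\le m\text{ a.e.}\}.
\]
The set $B$ is bounded and contains $f$ and $g$. By \eqref{wbound}, if $x\in\zz\times B$ then $x_t\in\zz\times B$. On
$\zz\times B$ the function $(\varphi,e_x)$ is bounded, and by \eqref{pos} it is bounded away from zero. Therefore
\[
M=\sup_{x\in\zz\times B}\frac{{\rm Re}\,(\psi,e_x)}{(\varphi,e_x)}
\]
is finite, and $F(x)={\rm Re}\,(M\varphi-\psi,e_x)$ has infimum $0$ on $\zz\times B$. Since
$M\varphi-\psi\in{\rm Ker}(H-E)$, formula \eqref{mix} gives
\[
F(x)=e^{\lambda t}\,\EE^\s[w_tF(x_t)].
\]
Let $t>1$, and keep only the paths with $X_s=1$ for $1\le s\le t$. They have positive probability for either $\s$,
because $\eps>0$. On them $v_t-g=e^{-(t-1)\omega}(v_1-g)$, so that $\|v_t-g\|\le\delta_t=2\|e^{-(t-1)|k|}m\|$. Also
$w_t\ge e^{-t\|\omega g\|\|m\|}$ by \eqref{flow}. Hence there is $c_t>0$ such that for all $x\in\zz\times B$
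\[
F(x)\ge c_t\inf\{F(1,u):u\in B,\ \|u-g\|\le\delta_t\}.
\]
The left side has infimum $0$, so the infimum on the right is $0$ for every $t>1$. As $\delta_t\to0$ and $F$ is
continuous, $0=F(1,g)=M(\varphi,e_{(1,g)})$. Thus $M=0$, and ${\rm Re}\,(\psi,e_{(\s,f)})\le0$ for both $\s$. The same
applies to $-\psi$ and $\pm i\psi$, and $f$ was arbitrary. So $\psi$ is orthogonal to every $e_x$, and $\psi=0$.
\end{proof}

\section{Path measure of the ground state}
\subsection{Local weak convergence}

The finite volume measures are
\[
d\mu_T=Z_T^{-1}e^{U_{-T,T}}d\mu_0,\qquad Z_T=\EE[e^{U_{-T,T}}].
\]
Up to the time change mentioned above, these are the measures $\mu_T^\eps$ of \cite{hhl}.

\begin{theorem}\label{conv}
There is a unique probability measure $\mg$ on $\ms X$ such that for every $t\ge0$
\begin{equation}\label{density}
\frac{d\mg|_{\ms G_t}}{d\mu_0|_{\ms G_t}}=2e^{2\lambda t}\big(\gr(X_{-t}),Q_{-t,t}\,\gr(X_t)\big),
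\end{equation}
and $\mu_T(A)\to\mg(A)$ as $T\to\infty$, uniformly in $A\in\ms G_t$. For $t_0\le\dots\le t_n$ and $\xi_j:\zz\to\CC$,
\begin{equation}\label{fdd}
\Eg\Big[\prod_{j=0}^n\xi_j(X_{t_j})\Big]
=\big(\gr,\xi_0e^{-(t_1-t_0)(H-E)}\xi_1\cdots e^{-(t_n-t_{n-1})(H-E)}\xi_n\gr\big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{path} with $v=0$ we have $e^{U_{a,b}}=(\Omega,Q_{a,b}\Omega)$. So for $t\le T$,
\[
e^{U_{-T,T}}=(Q_{-T,-t}^*\Omega,\;Q_{-t,t}\,Q_{t,T}\Omega).
\]
Given $\ms G_t$, the two outer pieces of the path are independent, and \eqref{dyson} computes their averages:
\[
\EE[e^{U_{-T,T}}|\ms G_t]=e^{-2\lambda(T-t)}\big(\Phi_{T-t}(X_{-t}),Q_{-t,t}\Phi_{T-t}(X_t)\big).
\]
The case $t=0$ yields $\|\Phi_T\|^2=2e^{2\lambda T}Z_T$. Hence the density of $\mu_T$ on $\ms G_t$ is
\[
2e^{2\lambda t}\,\|\Phi_T\|^{-2}\big(\Phi_{T-t}(X_{-t}),Q_{-t,t}\Phi_{T-t}(X_t)\big).
\]
By Theorem \ref{exist} and the bound on $Q_{-t,t}$, it converges uniformly on $\ms X$ to the right side of
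\eqref{density}. The limits define a consistent family of probability measures on the $\ms G_t$. The space $\ms X$ is
the product over $n\in\mathbb Z$ of the standard Borel spaces of right-continuous paths on $[n,n+1)$ with finitely
many jumps. On a countable product of standard Borel spaces, every consistent family of marginals extends to a unique
probability measure \cite[Theorem 6.14]{kal}. This gives $\mg$.

For \eqref{fdd} take $t\ge|t_0|,|t_n|$ in \eqref{density} and factor $Q_{-t,t}$ at the times $t_j$. Then apply the
Markov property and \eqref{dyson} to each factor, starting from the right, and use $H\gr=E\gr$.
\end{proof}

Formula \eqref{density} is the definition of the limit measure in \cite[Section 3.2]{hhl}, with $Q_{-t,t}$ written in
Fock space. Its marginals \eqref{fdd} are those of \cite[Corollary 4.2]{hhl}.

If local functions $F_T$ converge uniformly to $F$, then
\begin{equation}\label{limit}
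\EE_{\mu_T}[F_T]\longrightarrow\Eg[F].
\end{equation}
Indeed, the difference is at most $\|F_T-F_S\|_\infty+|\EE_{\mu_T}[F_S]-\Eg[F_S]|+\|F_S-F\|_\infty$, and we let first
$T$ and then $S$ tend to infinity.

\subsection{Gibbs property}

Fix $S>0$ and let $\ms T_S=\s(X_s,|s|>S)$. For bounded measurable $F$, let $\pi_SF(X)$ be the average of $F$ when the
part of $X$ in $[-S,S]$ is replaced by a $\mu_0$-bridge from the left limit $X_{-S-}$ to $X_S$. By the Markov
property $\pi_SF$ is a version of $\EE[F|\ms T_S]$. It is defined on every path, and it is local if $F$ is. The
interaction that involves $[-S,S]$, with the sign and normalization used in $\mu_T$, is
\[
V_S=\frac12\iint_{\min(|s|,|t|)\le S}J(t-s)X_sX_t\,ds\,dt.
\]
It is bounded because $\int_\RR|J|=2(g,\omega g)<\infty$.

\begin{theorem}\label{gibbs}
$\mg$ is a Gibbs measure with reference measure $\mu_0$, zero external potential and pair interaction
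$J(t-s)X_sX_t$. That is, $\mg\ll\mu_0$ on each $\ms G_S$, and for all $S>0$ and bounded measurable $f$,
\[
\Eg[f|\ms T_S]=\frac{\pi_S(fe^{V_S})}{\pi_S(e^{V_S})}\qquad\mg\text{-a.s.}
\]
\end{theorem}

\begin{proof}
Absolute continuity is \eqref{density}. For $T>S$ let $V_{S,T}$ be the part of $V_S$ coming from $[-T,T]^2$. Then
$V_{S,T}\to V_S$ uniformly, and $U_{-T,T}-V_{S,T}$ is $\ms T_S$-measurable. Hence
$\EE_{\mu_T}[e^{-V_{S,T}}(F-\pi_SF)]=0$ for local $F$, and \eqref{limit} gives
\[
\Eg[e^{-V_S}F]=\Eg[e^{-V_S}\pi_SF].
\]
Both sides are integrals of $F$ against finite measures, so the identity extends to all bounded measurable $F$. Put
$\gamma=\pi_S(fe^{V_S})/\pi_S(e^{V_S})$ and take $F=e^{V_S}(f-\gamma)1_A$ with $A\in\ms T_S$. Then $\pi_SF=0$, and thus
$\Eg[(f-\gamma)1_A]=0$.
\end{proof}

\section{Ground state properties}
\subsection{Expectations of bounded operators}

Let $Y=(u^-,u^+)=\int_{-\infty}^0ds\int_0^\infty dt\,J(t-s)X_sX_t$. This is $\alpha^2W_\infty$ in the notation of
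\cite{hhl}, and $|Y|\le\|g\|^2$.

\begin{theorem}\label{expect}
For every bounded operator $\OO$ on $\ms F$ and every $\xi:\zz\to\CC$,
\begin{equation}\label{master}
(\gr,\xi(\s)\OO\gr)=\Eg\big[\xi(X_0)\,e^{-Y}\,(e(u^-),\OO e(u^+))\big].
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{path} and a shift, $Q_{-T,0}^*\Omega=e^{U_{-T,0}}e(u_T^-)$. So \eqref{dyson} and time reversal give
\[
\Phi_T(\s)=e^{\lambda T}\EE^\s[e^{U_{-T,0}}e(u_T^-)]=e^{\lambda T}\EE^\s[e^{U_{0,T}}e(u_T^+)].
\]
Past and future are independent given $X_0$, and $U_{-T,T}=U_{-T,0}+U_{0,T}+(u_T^-,u_T^+)$. Together with
$\|\Phi_T\|^2=2e^{2\lambda T}Z_T$ this shows that
\[
\frac{(\Phi_T,\xi(\s)\OO\Phi_T)}{\|\Phi_T\|^2}
=\EE_{\mu_T}\big[\xi(X_0)\,e^{-(u_T^-,u_T^+)}\,(e(u_T^-),\OO e(u_T^+))\big].
\]
The integrand is local and converges uniformly by \eqref{ubound}. Apply Theorem \ref{exist} and \eqref{limit}.
\end{proof}

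\subsection{Gaussian decay and van Hove representation}

Put $u=(u^-+u^+)/2$, and for $f\in\hr$ define
\[
K(f)=\sqrt2\,(f,u)=-\frac\alpha2\int_\RR X_s(f,e^{-|s|\omega}h)\,ds,\qquad \chi=-\sqrt2\,\omega u.
\]
Since $|\hat u|\le|\hat g|$, the random variable $K(f)$ is bounded and $\chi\in\hr$. The random van Hove Hamiltonian
$\hf+\phi(\chi)$ is the Weyl translate by $u$ of $\hf-(u,\omega u)$, so its ground state is
$\vh(\chi)=e(u)/\|e(u)\|$. Our $\chi$ has the opposite sign to that of \cite{hhl}. This does not affect
\eqref{vanhove}, because $\mg$ inherits the symmetry $X\mapsto-X$ from $\mu_T$.

\begin{corollary}\label{field}
Let $f\in\hr\setminus\{0\}$. For $\beta\in\RR$ and $\xi:\zz\to\CC$,
\begin{equation}\label{char}
(\gr,\xi(\s)e^{i\beta\phi(f)}\gr)=e^{-\beta^2\|f\|^2/4}\,\Eg[\xi(X_0)e^{i\beta K(f)}].
\end{equation}
For every Borel function $F$ that is bounded or non-negative (in the form sense in the latter case),
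\begin{equation}\label{vanhove}
(\gr,F(\phi(f))\gr)=\Eg\big[(\vh(\chi),F(\phi(f))\vh(\chi))\big].
\end{equation}
If $\beta<1/\|f\|^2$, then $\gr\in D(e^{(\beta/2)\phi(f)^2})$ and
\begin{equation}\label{gauss}
\|e^{(\beta/2)\phi(f)^2}\gr\|^2=\frac1{\sqrt{1-\beta\|f\|^2}}\,
\Eg\Big[\exp\frac{\beta K(f)^2}{1-\beta\|f\|^2}\Big].
\end{equation}
This norm tends to infinity as $\beta\uparrow1/\|f\|^2$.\footnote{The exponent $\beta/2$ is that of
\cite[Theorem 4.9]{hhl}. The summary in the introduction of \cite{hhl} omits the factor $1/2$, which the divergence
shows to be necessary.}
\end{corollary}

\begin{proof}
Inserting \eqref{weyl} into \eqref{master} gives \eqref{char}. By \eqref{weyl} again, the spectral measure of
$\phi(f)$ in $\vh(\chi)$ is the normal law with mean $K(f)$ and variance $\|f\|^2/2$. Characteristic functions
determine measures, so by \eqref{char} the spectral measure of $\phi(f)$ in $\gr$ is the $\mg$-average of these laws.
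This is \eqref{vanhove}. For $F(y)=e^{\beta y^2}$ the Gaussian integral gives \eqref{gauss}, which is finite because
$K(f)$ is bounded. For $\beta\ge0$ the expectation in \eqref{gauss} is at least $1$, and the divergence follows.
\end{proof}

\subsection{Super-exponential decay of the boson number}

\begin{corollary}\label{number}
Let $\xi:\zz\to\CC$. For all $\beta\in\CC$ we have $\gr\in D(e^{\beta N})$ and
\begin{equation}\label{N}
(\gr,\xi(\s)e^{\beta N}\gr)=\Eg\big[\xi(X_0)e^{-(1-e^\beta)Y}\big].
\end{equation}
If $\rho=\rho(-i\nabla)\ge0$ and $\beta>0$, then
\begin{equation}\label{rho}
(\gr,\xi(\s)e^{-\beta d\Gamma(\rho)}\gr)=\Eg\big[\xi(X_0)e^{-(u^-,(1-e^{-\beta\rho})u^+)}\big].
\end{equation}
\end{corollary}

\begin{proof}
Let $P_n$ be the projection on the $n$-boson subspace. Then $(e(u^-),P_ne(u^+))=Y^n/n!$, and \eqref{master} gives
\[
(\gr,\xi(\s)P_n\gr)=\Eg\big[\xi(X_0)e^{-Y}Y^n/n!\big].
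\]
In particular $\|P_n\gr\|^2\le e^{\|g\|^2}\|g\|^{2n}/n!$, so $\gr\in D(e^{\beta N})$. Multiplying by $e^{\beta n}$ and
summing over $n$ gives \eqref{N}. Formula \eqref{rho} is \eqref{master} for the contraction $e^{-\beta d\Gamma(\rho)}$,
which maps $e(u^+)$ to the exponential vector of $e^{-\beta\rho}u^+$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ah97} A. Arai and M. Hirokawa, On the existence and uniqueness of ground states of a generalized spin-boson
model, \emph{J. Funct. Anal.} \textbf{151} (1997), 455--503.

\bibitem{bhkp} V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, On the Ising phase transition in the
infrared-divergent spin boson model, arXiv:2501.19362.

\bibitem{bhlms} V. Betz, F. Hiroshima, J. L\H{o}rinczi, R. A. Minlos and H. Spohn, Ground state properties of the
Nelson Hamiltonian: a Gibbs measure-based approach, \emph{Rev. Math. Phys.} \textbf{14} (2002), 173--198;
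arXiv:math-ph/0106015.

\bibitem{el74} V. J. Emery and A. Luther, Low-temperature properties of the Kondo Hamiltonian, \emph{Phys. Rev. B}
\textbf{9} (1974), 215--226.

\bibitem{fh26} D. M. Fr\"ohlich and B. Hinrichs, A Feynman-Kac formula for the subcritical ultraviolet-renormalized
spin boson model, arXiv:2605.11725.

\bibitem{ger00} C. G\'erard, On the existence of ground states for massless Pauli-Fierz Hamiltonians,
\emph{Ann. Henri Poincar\'e} \textbf{1} (2000), 443--459.

\bibitem{gmm17} B. G\"uneysu, O. Matte and J. S. M{\o}ller, Stochastic differential equations for models of
non-relativistic matter interacting with quantized radiation fields, \emph{Probab. Theory Related Fields}
\textbf{167} (2017), 817--915.

\bibitem{hima} J. Hilgert and D. Mayer, Transfer operators and dynamical zeta functions for a class of lattice spin
models, \emph{Comm. Math. Phys.} \textbf{232} (2002), 19--58; arXiv:math/0203191.

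\bibitem{hp25} B. Hinrichs and S. Polzer, Wiener-type theorems for the Laplace transform. With applications to ground
state problems, arXiv:2511.02867.

\bibitem{hhl} M. Hirokawa, F. Hiroshima and J. L\H{o}rinczi, Spin-boson model through a Poisson-driven stochastic
process, \emph{Math. Z.} \textbf{277} (2014), 1165--1198; arXiv:1209.5521.

\bibitem{hl08} F. Hiroshima and J. L\H{o}rinczi, Functional integral representations of the Pauli-Fierz model with
spin 1/2, \emph{J. Funct. Anal.} \textbf{254} (2008), 2127--2185.

\bibitem{hm19} F. Hiroshima and O. Matte, Ground states and associated path measures in the renormalized Nelson
model, arXiv:1903.12024.

\bibitem{kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{par} K. R. Parthasarathy, \emph{An Introduction to Quantum Stochastic Calculus}, Birkh\"auser, 1992.

\bibitem{spo89} H. Spohn, Ground state(s) of the spin-boson Hamiltonian, \emph{Comm. Math. Phys.} \textbf{123}
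(1989), 277--304.

\bibitem{sd85} H. Spohn and R. D\"umcke, Quantum tunneling with dissipation and the Ising model over $\RR$,
\emph{J. Stat. Phys.} \textbf{41} (1985), 389--423.

\end{thebibliography}
}

\end{document}
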